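\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage,epigraph}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}{Corollary}[proposition]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{Who Discloses to a Rationally Inattentive Agent?\\
A One-Half Rule for Competitive Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Sellers decide how much to reveal about their products to a buyer who finds it costly to process what they reveal. We determine when competition gives her as much information as she would choose for herself. We allow any number of senders, arbitrary and unequal priors, and a class of smooth message-processing costs that includes mutual information. When attention is costly enough, the answer depends only on market shares, except in a vanishing window around one half. If no sender has a majority share, \emph{every} equilibrium gives the receiver her first best. If one sender has a majority, silence is a dominant strategy for him and full disclosure is dominant for each rival. With $n$ identical senders, qualities in $[0,1]$ and a cost of $k$ per nat, full disclosure is the unique equilibrium for every prior if and only if $k\log(n-1)\ge1$. In that setting, for $n\ge3$ and every $k>0$, there is exactly one symmetric pure equilibrium. The product selected in it can be almost twice as good as the one a perfectly attentive buyer ends up with.
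\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} D82; D83; L15

\clearpage

\epigraph{\dots a wealth of information creates a poverty of attention\dots}{Herbert Simon\\ \textit{Designing Organizations for an Information-Rich World}}

\section{Introduction}

A seller who controls the evidence about his product seldom wants to reveal all of it. One expects competition to make him more forthcoming, and an inattentive audience to make him less so. \citet{JW} showed that the second expectation can be wrong. In their model of two competing senders, full disclosure is not an equilibrium when attention is free, but becomes one when attention is costly enough. Their result concerns two senders, binary types and a quadratic cost. It rests on an exact indifference, and their baseline game also has an equilibrium in which nothing is disclosed. This leaves the underlying question open: when can an inattentive receiver count on competition to supply the information she wants?

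Think of an adviser choosing a retirement fund for a client. Each fund decides how revealing its reports will be. The adviser cannot digest all of them, so she decides how carefully to compare which funds. If one fund makes its reports less revealing, she redirects her effort, and this changes how often each fund is recommended. Should we expect the funds to disclose everything without being required to? Should a market leader behave like a small rival?

We study these questions with $n$ senders. Each commits to an experiment about his own quality, as in \citet{KG}. The priors are arbitrary distributions on $[0,1]$ and may differ across senders. The receiver sees the experiments, chooses any garbling of the senders' messages, and selects one sender. She pays for processing the messages, at a cost given by a smooth divergence such as the mutual information of \citet{Sims}. She may also pay for moving her beliefs about qualities, as in \citet{JW}. A parameter $k$ scales both costs. Her \emph{first best} is her payoff when she can dictate the experiments, and a sender's \emph{share} is the probability that he is selected.

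Our main result is a one-half rule. When $k$ is large, every way of withholding information hurts a sender whose share is below one half, and every way of withholding helps a sender whose share is above one half. This is true whatever his rivals do, apart from a window around one half that shrinks as $k$ grows. If no sender has a majority at the first best, the receiver gets her first best in every equilibrium, pure or mixed. In particular this happens with three or more senders of equal expected value. If one sender has a majority, his dominant strategy is to say nothing, and each rival's is to say everything. The first best is then lost, unless it involves no learning at all.

The reason is that information about a sender is valuable to the extent that the decision to select him is in doubt. When he provides more of it, the receiver makes use of it by moving his share toward one half. A small sender welcomes this and a large one does not. Two identical senders sit exactly on the dividing line. With quadratic costs they are indifferent about what they disclose, much as in \citet{JW}. A third sender makes the incentive strict.

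For mutual information and identical senders we can say exactly how costly attention must be. Full disclosure is the unique equilibrium for every prior if and only if
\[k\log(n-1)\ge1.\]
So any positive attention cost suffices once there are enough senders. Below the threshold, with $n\ge3$, there is still exactly one symmetric pure equilibrium, and we characterize it. The effect on decisions can be large: the client of an inattentive adviser can be almost twice as well off as the client of an adviser who reads everything for free.

Our model differs from the baseline of \citet{JW} in three ways, so it does not contain their game as a special case. Experiments are public, and the cost of learning depends on the experiment offered. They consider versions of both features as extensions. In addition, our receiver allocates attention across all messages at once, as is standard in rational inattention, whereas theirs examines the senders one at a time. We show that in our setting the cost of processing messages cannot be dispensed with.

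\subsection{Related Literature}

Besides \citet{JW}, the closest paper is \citet{BS}, from which we take the idea of charging the receiver for information about the sender's \emph{message}. They study one sender and two actions under mutual information. They find that a biased sender may supply detail in order to distract the receiver, and the shape of her logit response is central to their analysis, as it is to our Section \ref{sec:entropy}. \citet{LMW} and \citet{Wei} instead charge for information about the state, and \citet{DallAra} lets the receiver pay for the chance to see the message. These papers also have a single sender.

Competitive disclosure without attention costs is studied by \citet{BC}, \citet{AK} and \citet{HKB}, and with search frictions by \citet{AW}. With binary types and no frictions, full disclosure is reached only in the limit of infinitely many senders \citep{AK}. Here it is reached exactly, with as few as three. Firms also compete for rationally inattentive consumers in \citet{CFP} and \citet{JK}, through prices or the obfuscation of prices.

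That underdogs like dispersion and favorites dislike it is a familiar theme in contests \citep{Cabral} and in advertising \citep{JM}. \citet{CDL} observe that under mutual information, risk helps an alternative enter the consideration set. Our contribution is to locate the dividing line for a whole class of attention costs, to show that it governs every garbling of every experiment, and to draw the consequences for the set of equilibria.

For mutual information we use the logit characterization of \citet{MM} and \citet{CDL}. For other costs we start from Lagrangian conditions of the kind developed by \citet{BDP}, and from the standard fact that smooth divergences are locally quadratic.

Section \ref{sec:model} sets out the model and Section \ref{sec:quad} solves the receiver's problem for quadratic costs. Section \ref{sec:main} contains the main results, Section \ref{sec:ext} two extensions, and Section \ref{sec:conc} a summary. Proofs are in the Appendix.

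\section{Baseline Model}\label{sec:model}

A receiver, $R$, must select one of $n\ge2$ senders. Sender $i$ has a type $\omega_i\in[0,1]$, drawn from a nondegenerate prior $F_i$ with mean $\mu_i$. Types are independent. Selecting $i$ gives $R$ the payoff $\nu_i+\omega_i$, less her attention cost. The constant $\nu_i\in\mathbb R$ is commonly known, and may reflect a fixed price or a reputation. Each sender maximizes the probability that he is selected.

\subsection{Timing and Strategies}

\textbf{Stage 0:} The senders simultaneously and publicly commit to experiments about their own types. We label each message by the posterior mean $X_i$ that it induces, and identify the experiment with the distribution $G_i$ of $X_i$. Write $G_i'\preceq G_i$, and call $G_i'$ a \emph{garbling} of $G_i$, if $G_i'$ is a mean preserving contraction of $G_i$. Sender $i$ may choose any $G_i\preceq F_i$. We call $F_i$ \emph{full disclosure} and the point mass at $\mu_i$ \emph{silence}. A garbling is \emph{strict} if $G_i'\ne G_i$, which is equivalent to its having a smaller variance. For profiles, $\preceq$ is meant componentwise.

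\medskip
\noindent\textbf{Stage 1:} $R$ observes $G=(G_1,\dots,G_n)$ and chooses a garbling of $X=(X_1,\dots,X_n)$, whose realization is the sender she selects.\footnote{Both normalizations are harmless. By convexity of the cost below, $R$ loses nothing by merging signals that lead to the same choice, or by treating alike messages that have the same posterior means.} That is, she chooses a \emph{rule} $\pi$, under which she selects $a$ with probability $\pi_a(X)$. Sender $a$'s \emph{share} is $P_a=\E\pi_a(X)$.

\medskip
Equilibrium means subgame perfect equilibrium. Senders may randomize over experiments, in which case $R$ sees the realized ones. We assume nothing about how $R$ breaks ties. Statements about uniqueness refer to the senders' strategies. An experiment is \emph{dominant} if it is a best response to every profile of rival experiments, for every optimal behavior of $R$.

\subsection{Attention Costs}

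If $P_a>0$, then $\rho_a=\pi_a/P_a$ is the density of $R$'s posterior about the messages, relative to her prior, when she selects $a$. Her expectation of $\omega_i$ then moves by $m_{ai}=\E[\rho_a(X)(X_i-\mu_i)]$. The rule costs
\begin{equation}\label{eq:cost}
C(\pi)=k\sum_{a:\,P_a>0}P_a\Big(\E f\big(\rho_a(X)\big)+\sum_{i=1}^n c_i(m_{ai})\Big),\qquad k>0.
\end{equation}
The first term is a cost of processing messages, and the second a cost of revising beliefs about types. The functions $f:[0,\infty)\to[0,\infty]$ and $c_i:[-1,1]\to[0,\infty]$ are convex, with $f(1)=c_i(0)=0$. They are finite and infinitely differentiable near $1$ and $0$ respectively. We assume
\[\theta\coloneqq f''(1)>0,\]
and write $\gamma_i\coloneqq c_i''(0)\ge0$. Senders are \emph{identical} if they have the same $F_i$, $\nu_i$ and $c_i$.

Two cases will recur. \emph{Entropy costs} have $f(\rho)=\rho\log\rho-\rho+1$ and $c_i=0$, so that $C$ is $k$ times the mutual information between the messages and $R$'s choice. \emph{Quadratic costs} have $f(\rho)=\theta(\rho-1)^2/2$ and $c_i(m)=\gamma_im^2/2$. The cost in the baseline of \citet{JW} is the second term of \eqref{eq:cost} alone, with $c_i(m)=m^2$.\footnote{Suppose costs are quadratic and $R$ attends only to a binary experiment $G_i$ with variance $v_i$. Then $C$ is $\frac k2(\theta/v_i+\gamma_i)$ times the variance of her posterior mean. This is an experiment-dependent cost of the form in Section 5.3 of \citet{JW}.}

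Let $W(P;G)$ be the supremum of $R$'s payoff over rules with share vector $P$. We call $P$ \emph{optimal for $G$} if it is the share vector of a best response to $G$. More disclosure never hurts $R$ (Lemma \ref{lem:dp}). Her \emph{first best} is therefore her payoff under $F=(F_1,\dots,F_n)$, and we write $P^*$ for a share vector that is optimal for $F$.

\section{Benchmark: Quadratic Costs}\label{sec:quad}

Let $v_i$ be the variance of $G_i$, and define
\[\tau_i\coloneqq\frac{v_i}{\theta+\gamma_iv_i}.\]
This index is zero under silence and falls under every strict garbling. We write $\tau_i'$ for its value under $G_i'$, and $\tau_i^*$ for its value under $F_i$.

\begin{proposition}\label{prop:quad}
If costs are quadratic and $k\theta\ge2$, then for all $P$ and $G$,
\[W(P;G)=\sum_aP_a(\nu_a+\mu_a)+\frac1{2k}\sum_a\tau_aP_a(1-P_a).\]
\end{proposition}

The factor $P_a(1-P_a)$ is the variance of the indicator that $a$ is selected. It measures how much the decision about him is in doubt. The marginal value to $R$ of raising his share is
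\[\nu_a+\mu_a+\frac{\tau_a}{k}\Big(\frac12-P_a\Big).\]
Disclosure raises this value if $P_a<\frac12$ and lowers it if $P_a>\frac12$.

Suppose the expected values $\nu_a+\mu_a$ are equal. With two senders, the shares are $(\frac12,\frac12)$ unless both are silent. Full disclosure is an equilibrium, but so is every other pair of informative experiments. With $n\ge3$ informative senders, an interior optimum has
\[P_a=\frac12-\frac{n-2}{2}\cdot\frac{1/\tau_a}{\sum_b1/\tau_b},\]
which is strictly increasing in $\tau_a$. The next section shows that this force does not depend on the functional form.

\section{Equilibrium Analysis with General Costs}\label{sec:main}

Here is the main result.

\begin{proposition}[First best and market shares]\label{prop:main}
Fix the priors, the functions $f,c_1,\dots,c_n$, and $\eta\in(0,\frac12)$. There is a $\bar k$ such that for all $k\ge\bar k$ and all $\nu\in\mathbb R^n$, the first-best share vector $P^*$ is unique and the following hold.
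\begin{enumerate}
\item Suppose $P_i^*\le\frac12-\eta$ for all $i$. Then full disclosure by all senders is an equilibrium. In every equilibrium, each sender with $P_i^*>0$ discloses fully with probability one, and $R$ gets her first best.
\item Suppose $P_j^*\ge\frac12+\eta$ for some $j$. Then silence is dominant for $j$, and full disclosure is dominant for every other sender. Unless $P_j^*=1$, no equilibrium gives $R$ her first best.
\end{enumerate}
\end{proposition}

It matters that $\bar k$ does not depend on $\nu$. The value of information is of order $1/k$, so a fixed lead in expected value eventually wins the whole market. For each large $k$ the proposition covers all leads, including the small ones under which $R$ does learn. When no sender has a lead, no condition on shares is needed.

\begin{corollary}\label{cor:three}
Let $n\ge3$, and let $\nu_i+\mu_i$ be the same for all senders. For all large $k$, full disclosure is an equilibrium and every equilibrium gives $R$ her first best. If the senders are identical, full disclosure is the unique equilibrium.
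\end{corollary}

Section \ref{sec:high} explains why these results hold. Section \ref{sec:entropy} treats every $k>0$ for entropy costs.

\subsection{High Attention Costs}\label{sec:high}

When $k$ is large, $R$ learns little and her cost is close to quadratic. That observation yields only approximate equilibria. A sender who withholds very little changes the quadratic part of $W$ very little, so any fixed approximation error could reverse his incentive. We need an error bound that is proportional to the amount withheld. Let $\partial_{ab}$ denote the derivative in $P$ in the direction that raises $P_a$ and lowers $P_b$ at unit rate.

\begin{lemma}\label{lem:exp}
There are constants $k_0$ and $L$, depending only on $n,f,c_1,\dots,c_n$, with the following property. For $k\ge k_0$ the supremum defining $W(P;G)$ is attained, and
\[kW(P;G)=k\sum_aP_a(\nu_a+\mu_a)+\frac12\sum_a\tau_aP_a(1-P_a)+r(P;G),\]
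where $r(\cdot\,;G)$ is smooth on the closed simplex. For all $G'\preceq G$, all $P,P'$ and all $a,b$,
\begin{equation}\label{eq:err}
\big|\partial_{ab}r(P';G')-\partial_{ab}r(P;G)\big|\le\frac Lk\sum_i\Big(\tau_i'\,|P_i'-P_i|+\tau_i-\tau_i'\Big).
\end{equation}
\end{lemma}

The weights $\tau_i'$ in \eqref{eq:err} are needed because rivals may be nearly silent, in which case $W$ is nearly flat in some directions. With them, we can sign the effect of any garbling against any profile of rival experiments.

\begin{proposition}[The one-half rule]\label{prop:half}
Let $\eta\in(0,\frac12)$, $k\ge k_0$ and $k>nL/\eta$. Suppose $G'$ differs from $G$ only in that $G_j'$ is a strict garbling of $G_j$. Let $P$ be optimal for $G$ and $P'$ for $G'$.
\begin{enumerate}
\item If $P_j\le\frac12-\eta$, then $P_j'<P_j$ or $P_j'=0$.
\item If $P_j\ge\frac12+\eta$, then $P_j'>P_j$ or $P_j'=1$.
\end{enumerate}
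\end{proposition}

The bound on $k$ here does not involve the priors. Part 2 of Proposition \ref{prop:main} follows once we check that a sender with a majority at the first best keeps a majority at every profile.

Part 1 needs another idea, because a small sender's share can reach one half when his rivals fall silent. The idea is that full disclosure protects a sender against anything his rivals do.

\begin{lemma}[Guarantee]\label{lem:guar}
Let $\eta\in(0,\frac12)$ and $\Lambda=\max_a\tau_a^*/\min_a\tau_a^*$. Suppose $k\ge k_0$, $k>5nL\Lambda/\eta^2$, and $P_a^*\le\frac12-\eta$ for all $a$. Let $P$ be optimal for $G$, where $G_i=F_i$ and $P_i^*>0$. Then either $P_i>P_i^*$, or else $P=P^*$ and $G_a=F_a$ for every $a$ with $P_a^*>0$.
\end{lemma}

The guaranteed shares add up to one, so in equilibrium nobody can get more than his guarantee. But if a sender with a positive first-best share withheld anything, a rival could get more by disclosing fully.

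\begin{remark}
This argument uses only the fact that no sender gains from an unconditional switch to full disclosure. The conclusions about all equilibria in part 1 of Proposition \ref{prop:main}, and in part 1 of Proposition \ref{prop:sharp} below, therefore extend to coarse correlated equilibria among the senders.
\end{remark}

\subsection{Entropy Costs}\label{sec:entropy}

In this subsection costs are entropy costs and the senders are identical. We write $F$ for the common prior and set $\nu=0$.

\begin{proposition}[Exact threshold]\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item If $k\log(n-1)\ge1$, then for every prior full disclosure is the unique equilibrium.
\item If $k\log(n-1)<1$, there is a prior for which no equilibrium gives $R$ her first best.
\end{enumerate}
\end{proposition}

This threshold is another form of the one-half rule. Under full disclosure, a sender of type $1$ whose rivals all have type $0$ is selected with probability $e^{1/k}/(e^{1/k}+n-1)$. The condition says that even he is selected no more than half of the time.

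To describe what happens below the threshold, let $G$ now denote a single experiment, and define
\[u_G(x)=\E\,\frac{e^{x/k}}{e^{x/k}+e^{X_2/k}+\dots+e^{X_n/k}},\]
where $X_2,\dots,X_n$ are independent draws from $G$. This would be the payoff from message $x$ if $R$ did not react to a deviation. She does react, and a sender's share is not linear in his experiment. Even so, $u_G$ identifies exactly which deviations are profitable.

\begin{lemma}\label{lem:dev}
Suppose one sender offers $G'$ and all the others offer $G$, where $G$ and $G'$ are not both silence. Then his share is uniquely determined, and its difference from $\frac1n$ has the sign of $\int u_G\,dG'-\frac1n$.
\end{lemma}

\begin{proposition}[All attention costs]\label{prop:all}
Let $n\ge3$. For every prior and every $k>0$ there is exactly one equilibrium in which all senders choose the same pure strategy. That strategy is the unique solution of
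\begin{equation}\label{eq:fix}
G\in\argmax_{G'\preceq F}\int u_G\,dG'.
\end{equation}
Under it, almost every message below $k\log(n-1)$ reveals the sender's type.
\end{proposition}

For example, suppose types are $0$ or $1$, as in \citet{JW}. Then full disclosure is the symmetric equilibrium whenever $u_F$ lies weakly below its chord on $[0,1]$.

\section{Extensions}\label{sec:ext}

\subsection{The Quality of Decisions}

The adviser in our example bears the attention cost, while her client cares only about the fund selected. Inattention makes the adviser use information less well, but it also gets her more information. The second effect can dominate by a wide margin.

Let types be $0$ or $1$ with mean $\mu\le\frac1n$. When attention is free and ties are broken evenly, the unique symmetric equilibrium has $G(x)=(x/(n\mu))^{1/(n-1)}$ on $[0,n\mu]$ \citep{AK}. The expected type of the selected sender is then $n^2\mu/(2n-1)$.

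\begin{proposition}\label{prop:double}
For every $\lambda<2$ there are $n\ge3$, $\mu\le\frac1n$ and $k>0$ such that, in the symmetric equilibrium under entropy costs, the expected type of the selected sender exceeds $\lambda\cdot n^2\mu/(2n-1)$.
\end{proposition}

The comparison concerns the client. It does not say that $R$ is better off net of her costs.

\subsection{Belief Costs Alone}

We have allowed the belief cost in \eqref{eq:cost} to be any multiple of the processing cost, with $\bar k$ depending on the multiple. The processing cost cannot be removed altogether.

\begin{proposition}\label{prop:belief}
Let $f=0$ and $c_i(m)=m^2$, and let there be $n\ge2$ identical senders with types $0$ or $1$. For all large $k$, full disclosure is not an equilibrium.
\end{proposition}

If $R$ pays only for what she learns about types, she can undo noise in an experiment for free by following its messages more closely. A sender can then add noise until it starts to cap her optimism about him, and slightly more noise raises his share. This does not conflict with \citet{JW}. Their receiver needs to examine only one of the two senders, so she can ignore a deviator at no loss.

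\section{Conclusion}\label{sec:conc}

We asked when competition gives an inattentive receiver all the information she wants. If processing messages is costly enough, it does so in every equilibrium as long as no sender has a majority of the market, whatever the priors and whatever smooth form the cost takes. A sender with a majority discloses nothing. In this model, then, a disclosure mandate needs to bind only a dominant firm. With entropy costs and identical senders, competition and inattention substitute for one another at an exact rate, and full disclosure is assured once $k\log(n-1)\ge1$.

Some cases are not covered. We have not characterized equilibria with unequal senders and low attention costs, or those in which the largest share is very close to one half and costs are not quadratic. Nor do we rule out asymmetric or mixed equilibria below the entropy threshold. Finally, our proofs use the receiver's freedom to attend to all messages jointly, and make no claim about sequential visits.

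\appendix
\section{Proofs}

Throughout, $z_i=X_i-\mu_i\in[-1,1]$. The $z_i$ are independent, with mean zero and variance $v_i$. We first record two consequences of convexity.

\begin{lemma}\label{lem:dp}
(i) If $G'\preceq G$, then $W(P;G')\le W(P;G)$. (ii) If $P_j=0$, then $W(P;G)$ does not depend on $G_j$.
\end{lemma}

\begin{proof}
(i) By \citet{Strassen} there are independent pairs $(X_i,X_i')$ with marginals $G_i,G_i'$ and $\E[X_i\mid X_i']=X_i'$. Given a rule $\pi'$ for $G'$, put $\pi(X)=\E[\pi'(X')\mid X]$. This rule has the same shares, and $\E[\pi_a(X)X_i]=\E[\pi_a'(X')X_i']$. So the gross payoff and all $m_{ai}$ are unchanged. By Jensen's inequality, $\E f(\rho_a)$ does not rise.

(ii) Replace a rule $\pi$ by $\E[\pi\mid X_{-j}]$. This preserves the shares and the $m_{ai}$ for $i\ne j$, and hence the gross payoff, since $P_j=0$. It sets $m_{aj}=0$ and does not raise $\E f(\rho_a)$. So $W(P;G)$ is at most its value when $j$ is silent. Part (i) gives the reverse inequality.
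\end{proof}

\subsection{Proof of Lemma \ref{lem:exp} and Proposition \ref{prop:quad}}

Constants in this proof depend only on $n,f,c_1,\dots,c_n$.

\medskip\noindent\textbf{Step 1: Rescaling.} Let $\epsilon=1/k$, $f_\epsilon(h)=\epsilon^{-2}f(1+\epsilon h)$ and $c_{i\epsilon}(m)=\epsilon^{-2}c_i(\epsilon m)$. Since $f\ge0=f(1)$, we have $f'(1)=0$, and Taylor's formula gives
\[f_\epsilon(h)=h^2\int_0^1(1-s)f''(1+s\epsilon h)\,ds.\]
So for $h$ in any given bounded set and $|\epsilon|$ small, $f_\epsilon(h)$ is smooth in $(h,\epsilon)$, with $f_0(h)=\theta h^2/2$. The same is true of $c_{i\epsilon}$, with $c_{i0}(m)=\gamma_im^2/2$.

The rules with share vector $P$ are those of the form $\pi_a=P_a(1+\epsilon h_a)$, where $\E h_a=0$, $\sum_aP_ah_a=0$ and $1+\epsilon h_a\ge0$. Call such an $h$ feasible. Then $k$ times $R$'s payoff is $k\sum_aP_a(\nu_a+\mu_a)+J(h)$, where
\[J(h)=\sum_aP_a\Big(\E[h_az_a]-\E f_\epsilon(h_a)-\sum_ic_{i\epsilon}\big(\E[h_az_i]\big)\Big).\]
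Suppose a feasible $h$ satisfies, for some numbers $\alpha_a,t_{ai}$ and some bounded function $\beta$,
\begin{equation}\label{eq:foc}
f_\epsilon'(h_a)+\beta=z_a-\alpha_a-\sum_it_{ai}z_i,\qquad t_{ai}=c_{i\epsilon}'\big(\E[h_az_i]\big).
\end{equation}
Then $h$ is optimal. Indeed, by convexity, every feasible $\tilde h$ satisfies
\[J(\tilde h)-J(h)\le\sum_aP_a\E\big[(\alpha_a+\beta)(\tilde h_a-h_a)\big]=0.\]

\medskip\noindent\textbf{Step 2: Solving \eqref{eq:foc}.} We use the following fact twice. Consider a family of smooth finite-dimensional systems $\Phi(y,\epsilon)=0$ with $\Phi(y,0)=M(y-y_0)$. Suppose $|y_0|\le\varrho$ and $M^{-1}$ is bounded, uniformly over the family. Suppose also that $\partial_\epsilon\Phi$ and $\partial_\epsilon\partial_y\Phi$ are uniformly bounded for $|y|\le\varrho+1$ and $|\epsilon|$ small. Then for $|\epsilon|$ below a uniform threshold, $y\mapsto y-M^{-1}\Phi(y,\epsilon)$ maps this ball into its interior and has derivative of norm at most $\frac12$. So $\Phi$ has a unique zero in the ball, and $(\partial_y\Phi)^{-1}$ is uniformly bounded there. By the implicit function theorem, the zero is smooth in $\epsilon$ and in any other parameters that enter $\Phi$ smoothly. We use the sup norm.

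First, for $P$ in the simplex and $u\in\mathbb R^n$ with $|u|\le2n+3$, consider the system
\[f_\epsilon'(H_a)+B=u_a\quad(a=1,\dots,n),\qquad\sum_aP_aH_a=0\]
in the unknowns $(H,B)$. At $\epsilon=0$ it is linear, with a bounded matrix of determinant $-\theta^{n-1}$. Its solution there is $B=\sum_bP_bu_b$ and $H_a=(u_a-B)/\theta$. So for small $\epsilon$ it has a smooth solution $H(u,P,\epsilon)$, $B(u,P,\epsilon)$, which does not involve $G$.

Second, for $y=(\alpha,t)$ with $|y|\le2$, put $u_a=z_a-\alpha_a-\sum_it_{ai}z_i$, $h=H(u,P,\epsilon)$ and $\beta=B(u,P,\epsilon)$. Define
\[\Phi_a=-\E[\theta h_a+\beta],\qquad\Phi_{ai}=t_{ai}-c_{i\epsilon}'\big(\E[h_az_i]\big).\]
Let $\kappa_i=\gamma_iv_i/\theta$ and $\bar t_i=\sum_bP_bt_{bi}$. At $\epsilon=0$,
\[\Phi_a=\alpha_a,\qquad\Phi_{ai}=t_{ai}+\kappa_i(t_{ai}-\bar t_i)-\kappa_i(\one_{a=i}-P_i).\]
The linear part in $t$ has inverse $t_{ai}\mapsto(t_{ai}+\kappa_i\bar t_i)/(1+\kappa_i)$, which has norm at most one. The zero is $\alpha=0$, $t_{ai}=\kappa_i(\one_{a=i}-P_i)/(1+\kappa_i)$, which lies in the unit ball. So there is an $\epsilon_0>0$, independent of $P$ and $G$, such that $\Phi$ has a unique zero with $|y|\le2$ whenever $\epsilon\le\epsilon_0$.

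At this zero, $0=\sum_aP_a\Phi_a=-\E\beta$, and hence $\E h_a=0$ for all $a$. As $H$ is bounded, we have $1+\epsilon h_a>0$ after reducing $\epsilon_0$. Thus $h$ is feasible and satisfies \eqref{eq:foc}, so it is optimal. Set $k_0=1/\epsilon_0$, and let $w(P,\epsilon;G)$ be $J(h)$ at this solution. It is smooth in $(P,\epsilon)$. At $\epsilon=0$, substitution gives
\begin{equation}\label{eq:h0}
h_a=\sum_i\frac{(\one_{a=i}-P_i)\,z_i}{\theta+\gamma_iv_i},\qquad w(P,0;G)=\frac12\sum_a\tau_aP_a(1-P_a).
\end{equation}
So the formula in the lemma holds with $r(P;G)=w(P,\epsilon;G)-w(P,0;G)$.

With quadratic costs, $f_\epsilon=f_0$ and $c_{i\epsilon}=c_{i0}$. The $h$ in \eqref{eq:h0} then satisfies \eqref{eq:foc} for every $\epsilon$. It is feasible when $k\theta\ge2$, because $|h_a|\le2/\theta$. This proves Proposition \ref{prop:quad}.

\medskip\noindent\textbf{Step 3: Changing one experiment.} Let $G'\preceq G$ differ only in coordinate $j$. For $s\in[0,1]$, let $\E_s$ denote expectation when $j$ offers $(1-s)G_j'+sG_j$. If $|\partial^2\varphi/\partial z_j^2|\le Q$ on $[-1,1]^n$, then both $Qz_j^2/2+\varphi$ and $Qz_j^2/2-\varphi$ are convex in $z_j$. Since $\E_s\varphi$ is affine in $s$, it follows that
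\begin{equation}\label{eq:cx}
\Big|\frac{d}{ds}\E_s\varphi(z)\Big|\le\frac Q2\,(v_j-v_j').
\end{equation}
Regard $\Phi$ and $J$ as functions of $(y,P,\epsilon,s)$. Each has the form $\Psi\big(y,P,\epsilon,\E_s\varphi(z,y,P,\epsilon)\big)$, where $\Psi$ and the vector $\varphi$ are smooth functions on compact sets and do not involve $G$ or $G'$. By the chain rule and \eqref{eq:cx}, their partial derivatives of order at most four have two properties:
\begin{enumerate}
\item[(a)] those that do not involve $s$ are bounded by a constant;
\item[(b)] those that involve $s$ exactly once are bounded by a constant times $v_j-v_j'$.
\end{enumerate}
By implicit differentiation, each derivative of the zero $y(P,\epsilon,s)$ is a polynomial in the derivatives of $\Phi$ and the entries of the bounded matrix $(\partial_y\Phi)^{-1}$. If the derivative involves $s$ once, each monomial has exactly one factor of type (b). So $y$ has properties (a) and (b), and by the chain rule so does $w$.

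Now $r(P;G)-r(P;G')$ is the integral of $\partial_\epsilon\partial_sw$ over $[0,\epsilon]\times[0,1]$. Hence there is a constant $K$ such that
\begin{equation}\label{eq:one}
\big|\mathcal Dr(P;G)-\mathcal Dr(P;G')\big|\le K\epsilon\,(v_j-v_j')
\end{equation}
whenever $\mathcal D$ is one of the operators $\partial_{ab}$ or a product of two of them.

\medskip\noindent\textbf{Step 4: Changing the shares.} Suppose senders $i\ne j$ are both silent, so that $z_i=z_j=0$. Replacing $h_i$ and $h_j$ by their share-weighted average does not lower $J$. After that, $P_i+P_j$ can be redivided between them without affecting $J$ or feasibility. So $w$ depends on $(P_i,P_j)$ only through their sum, and $\partial_{ij}r$ vanishes identically. For an arbitrary profile $G'$, silencing $i$ and then $j$ and using \eqref{eq:one} therefore gives
\[|\partial_{ab}\partial_{ij}r(P;G')|\le K\epsilon\,(v_i'+v_j').\]
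Write $P'-P$ as a sum of nonnegative transfers from senders whose share falls to senders whose share rises. The transfers involving $i$ total $|P_i'-P_i|$. Integrating along the segment from $P$ to $P'$,
\[|\partial_{ab}r(P';G')-\partial_{ab}r(P;G')|\le K\epsilon\sum_iv_i'\,|P_i'-P_i|.\]
For any $G'\preceq G$, changing one coordinate at a time in \eqref{eq:one} gives
\[|\partial_{ab}r(P;G')-\partial_{ab}r(P;G)|\le K\epsilon\sum_i(v_i-v_i').\]
Finally, $v\mapsto v/(\theta+\gamma_iv)$ vanishes at zero and has slope at least $\theta/(\theta+\gamma_i)^2$ on $[0,1]$. So \eqref{eq:err} holds with $L=K\max_i(\theta+\gamma_i)^2/\theta$. \qed

\subsection{Proof of Proposition \ref{prop:half}}

We first derive an inequality that is also used later. For any $G'\preceq G$ and any share vectors $P,P'$, put
\[\Delta_i=P_i'-P_i,\qquad d_i=\tau_i-\tau_i'\ge0,\qquad D_i=\tau_i'\Delta_i+d_i\big(\tfrac12-P_i\big),\]
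\[N=\sum_i\big(\tau_i'|\Delta_i|+d_i\big),\qquad\xi=LN/k.\]
Since $\tau_i'(\frac12-P_i')-\tau_i(\frac12-P_i)=-D_i$, Lemma \ref{lem:exp} gives
\begin{equation}\label{eq:diff}
k\,\partial_{ab}W(P';G')-k\,\partial_{ab}W(P;G)\le D_b-D_a+\xi.
\end{equation}
If $P'$ is optimal for $G'$ and $P_a'>0$, then $\partial_{ab}W(P';G')\ge0$. If $P$ is optimal for $G$ and $P_b>0$, then $\partial_{ab}W(P;G)\le0$. So for optimal share vectors,
\begin{equation}\label{eq:key}
D_a\le D_b+\xi\qquad\text{whenever }P_a'>0\text{ and }P_b>0.
\end{equation}

In the setting of the proposition, $N\ge d_j>0$, and $D_i=\tau_i'\Delta_i$ for $i\ne j$.

Suppose part 1 fails, so that $\Delta_j\ge0$ and $P_j'>0$. Then $D_j\ge\eta(\tau_j'|\Delta_j|+d_j)>0$. The rivals' total share is positive under $P$ and does not rise. So some $b\ne j$ has $P_b>0$ and $\Delta_b\le0$, and thus $D_b\le0$. By \eqref{eq:key} with this $b$, we have $D_i\le\xi$ for $i=j$ and for every $i$ with $\Delta_i>0$. By \eqref{eq:key} with $a=j$, we have $D_i\ge-\xi$ for every $i$ with $\Delta_i<0$.

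Suppose part 2 fails, so that $\Delta_j\le0$ and $P_j'<1$. Then $-D_j\ge\eta(\tau_j'|\Delta_j|+d_j)>0$. The rivals' total share is positive under $P'$ and does not fall. So some $a\ne j$ has $P_a'>0$ and $\Delta_a\ge0$, and thus $D_a\ge0$. By \eqref{eq:key} with this $a$, we have $D_i\ge-\xi$ for $i=j$ and for every $i$ with $\Delta_i<0$. By \eqref{eq:key} with $b=j$, we have $D_i\le\xi$ for every $i$ with $\Delta_i>0$.

In either case $\eta(\tau_i'|\Delta_i|+d_i)\le|D_i|\le\xi$ for all $i$. Summing gives $\eta N\le nLN/k$, which contradicts $k>nL/\eta$. \qed

\subsection{Proof of Lemma \ref{lem:guar}}

Suppose $P_i\le P_i^*$. Let $S=\{a:P_a>0\}\cup\{i\}$, and let $G'$ agree with $G$ on $S$ and with $F$ elsewhere. By Lemma \ref{lem:dp}(ii), $W(\cdot\,;G')=W(\cdot\,;G)$ on the face of the simplex spanned by $S$. So $P$ maximizes $W(\cdot\,;G')$ on that face, and $\partial_{ai}W(P;G')\ge0$ for all $a\in S$. Since $P_i^*>0$, we also have $\partial_{ai}W(P^*;F)\le0$.

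Apply \eqref{eq:diff} with $(P^*,F)$ in place of $(P,G)$ and $(P,G')$ in place of $(P',G')$. Thus $\Delta=P-P^*$, $d_a=\tau_a^*-\tau_a'$ and $D_a=\tau_a'\Delta_a+d_a(\frac12-P_a^*)$. As $D_i=\tau_i^*\Delta_i\le0$, we obtain
\begin{equation}\label{eq:S}
\tau_a'\Delta_a+\eta d_a\le D_a\le\xi\qquad\text{for all }a\in S.
\end{equation}
If $\Delta_a>0$, then $a\in S$, and the left side of \eqref{eq:S} is at least $\eta(\tau_a'+d_a)\Delta_a=\eta\tau_a^*\Delta_a$. Because the $\Delta_a$ sum to zero, $\sum_a|\Delta_a|$ is twice the sum of the positive ones. Hence
\[\sum_a\tau_a'|\Delta_a|\le\frac{2n\Lambda\xi}{\eta}.\]
Moreover, $d_a=0$ off $S$, and \eqref{eq:S} gives $\eta d_a\le\xi+\tau_a'|\Delta_a|$ on $S$. Therefore
\[N\le\frac{2n\Lambda\xi}{\eta}+\frac{n\xi}{\eta}+\frac{2n\Lambda\xi}{\eta^2}\le\frac{5n\Lambda L}{\eta^2k}\,N.\]
By the assumption on $k$, $N=0$. So every $d_a$ is zero, which means $G'=F$. Then every $\tau_a'$ is positive, so $\Delta=0$. Thus $P=P^*$, and every $a$ with $P_a^*>0$ lies in $S$ and has $G_a=F_a$. \qed

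\subsection{Proof of Proposition \ref{prop:main}}

Take $\bar k>\max\{k_0,\,5nL\Lambda/\eta^2\}$. This does not depend on $\nu$. It exceeds $2nL\Lambda/\eta$, so Proposition \ref{prop:half} applies with $\eta/2$ in place of $\eta$.

\medskip\noindent\textbf{Uniqueness of $P^*$.} Suppose $P\ne P'$ are both optimal for $F$, and use \eqref{eq:key} with $G=G'=F$. Then $D_i=\tau_i^*\Delta_i$ and $N>0$. Some $\Delta_a$ is positive and some $\Delta_b$ is negative, and \eqref{eq:key} gives $|D_a|+|D_b|\le\xi$ for each such pair. Thus $N\le nLN/k<N$, a contradiction.

\medskip\noindent\textbf{Part 1.} Let $\mathcal A=\{a:P_a^*>0\}$, which has at least three members. Full disclosure gives each sender $i$ at least $P_i^*$ against any rival experiments. This follows from Lemma \ref{lem:guar} if $i\in\mathcal A$, and is trivial otherwise. So if $j$ alone deviates from $F$, he gets at most $1-\sum_{i\ne j}P_i^*=P_j^*$. Hence $F$ is an equilibrium.

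In any equilibrium each sender expects at least $P_i^*$, and hence exactly $P_i^*$. Let $i\in\mathcal A$ switch to $F_i$. He gets at least $P_i^*$ for every realization of his rivals' experiments, and at most $P_i^*$ on average. So he gets $P_i^*$ almost surely. By Lemma \ref{lem:guar}, every other member of $\mathcal A$ then discloses fully almost surely. Applying this to two different $i$ covers all of $\mathcal A$. By Lemma \ref{lem:dp}(ii), $R$ can then obtain $W(P^*;F)$.

\medskip\noindent\textbf{Part 2.} We claim that $P_j'>\frac12+\frac\eta2$ whenever $P'$ is optimal for some profile $G'$. Suppose not, and use \eqref{eq:key} with $(P,G)=(P^*,F)$. Then $\Delta_j\le-\eta/2$, so
\[-D_j\ge\tau_j'\eta/2+d_j\eta\ge\eta\tau_j^*/2.\]
Some $a\ne j$ has $\Delta_a>0$, and $D_a\ge0$ because $P_a^*<\frac12$. Also $N\le\sum_i\tau_i^*\le n\Lambda\tau_j^*$. So \eqref{eq:key} with $b=j$ gives $\eta/2\le nL\Lambda/k$, a contradiction.

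Thus at every profile $j$'s share exceeds $\frac12+\frac\eta2$, and every other share is below $\frac12-\frac\eta2$. Silence is a garbling of every experiment, and every experiment is a garbling of full disclosure. So Proposition \ref{prop:half} gives both dominance statements.

Finally, let $P_j^*<1$ and suppose an equilibrium gives $R$ her first best. Then almost every realized profile $G$ does so. By Lemma \ref{lem:dp}(i), so does $(F_j,G_{-j})$. By the same lemma and the uniqueness of $P^*$, the only optimal share vector at either profile is $P^*$. So $j$'s equilibrium payoff is $P_j^*$. Proposition \ref{prop:half}, applied at $(F_j,G_{-j})$, shows that silence gives him more than $P_j^*$ against almost every $G_{-j}$. This is a profitable deviation. \qed

\subsection{Proof of Corollary \ref{cor:three}}

When all senders are silent, $r=0$. So \eqref{eq:err} gives $|\partial_{ab}r(P;F)|\le nL\max_i\tau_i^*/k$. Let $j$ have the largest first-best share and $a\ne j$ the smallest, so that $P_a^*\le\frac13$. Expected values are equal and $\partial_{ja}W(P^*;F)\ge0$. Hence for $k\ge\max\{k_0,12nL\Lambda\}$,
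\[\tau_j^*\big(\tfrac12-P_j^*\big)\ge\frac{\min_i\tau_i^*}{6}-\frac{nL\max_i\tau_i^*}{k}\ge\frac{\min_i\tau_i^*}{12}.\]
So part 1 of Proposition \ref{prop:main} applies with $\eta=1/(12\Lambda)$. If the senders are identical, uniqueness of $P^*$ forces $P_i^*=\frac1n>0$ for all $i$. \qed

\subsection{Proof of Lemma \ref{lem:dev}}

For entropy costs, write $Y_a=e^{X_a/k}$. We use the following fact from \citet{MM} and \citet{CDL}. The optimal share vectors are exactly the maximizers of the concave function
\begin{equation}\label{eq:logit}
V(P)=k\,\E\log\sum_aP_aY_a.
\end{equation}
The maximum is $R$'s payoff, and her rule is $\pi_a=P_aY_a/\sum_bP_bY_b$.\footnote{This holds for any distribution of $X$. Mutual information is the minimum of $\E\sum_a\pi_a\log(\pi_a/Q_a)$ over $Q$ in the simplex, attained only at the share vector of $\pi$. So $R$ may maximize jointly over $(\pi,Q)$. For fixed $Q$, pointwise maximization gives the logit rule and the value $V(Q)$.}

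Let sender 1 offer $G'$, and let $\bar Y$ be the average of $Y_2,\dots,Y_n$. By concavity and symmetry, the maximum of $V/k$ subject to $P_1=q$ is $g(q)=\E\log(qY_1+(1-q)\bar Y)$. The variables $Y_1$ and $\bar Y$ are independent and not both constant, so they differ with positive probability. Hence $g$ is strictly concave. Its unique maximizer lies above, at or below $\frac1n$ according to the sign of
\[g'\big(\tfrac1n\big)=n\,\E\,\frac{Y_1-\bar Y}{\sum_aY_a}=\frac{n^2}{n-1}\Big(\int u_G\,dG'-\frac1n\Big).\]
This proves the lemma. By symmetry $\int u_G\,dG=\frac1n$, so all shares are $\frac1n$ when all senders offer the same informative experiment. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

\textbf{Part 1.} The hypothesis gives $1\le Y_a\le e^{1/k}\le n-1$. Let sender 1 disclose fully, let the others offer arbitrary experiments, and let $P$ be optimal. We show that if $P_1\le\frac1n$, then all shares are $\frac1n$ and everybody discloses fully. This is the conclusion of Lemma \ref{lem:guar}, and the result then follows exactly as in part 1 of Proposition \ref{prop:main}.

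Let sender 2 have the largest share among the rivals, so that $P_2\ge\frac1n\ge P_1$. Moving share from 2 to 1 cannot raise \eqref{eq:logit}. Therefore
\begin{equation}\label{eq:swap}
\E\,\frac{Y_1-Y_2}{P_1Y_1+P_2Y_2+Z}\le0,\qquad\text{where }Z=\sum_{a\ge3}P_aY_a.
\end{equation}
Put $T=P_2Y_2+Z$. The second derivative of the integrand with respect to $X_1$ is
\[\frac{(T+P_1Y_2)\,Y_1\,(T-P_1Y_1)}{k^2(T+P_1Y_1)^3}.\]
It is positive for $X_1<1$, because then $P_1Y_1<\frac{n-1}{n}\le1-P_1\le T$. So the integrand is strictly convex in $X_1$ on $[0,1]$.

Replace $Y_1$ by a copy $\tilde Y$ of $Y_2$ that is independent of everything else. Since $G_2\preceq F$, this weakly lowers the expectation in \eqref{eq:swap}, and strictly lowers it unless $G_2=F$. Exchanging $\tilde Y$ with $Y_2$ and averaging shows that the new expectation equals
\[\frac{P_2-P_1}{2}\;\E\,\frac{(\tilde Y-Y_2)^2}{(P_1\tilde Y+P_2Y_2+Z)(P_1Y_2+P_2\tilde Y+Z)}\ \ge\ 0.\]
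So \eqref{eq:swap} forces $G_2=F$. As $F$ is nondegenerate, it then forces $P_2=P_1$. Thus the largest share is $\frac1n$, and all shares are equal. Any rival could therefore have been taken as sender 2, so all of them disclose fully.

\medskip\noindent\textbf{Part 2.} Let
\[u_0(x)=\frac{e^{x/k}}{e^{x/k}+n-1}.\]
This function is strictly convex below $k\log(n-1)$ and strictly concave above it. Choose $x_0\in(k\log(n-1),1)$. Let $F$ put mass $\zeta$ on each of $x_0$ and $1$, and the rest on $0$. As $\zeta\to0$, $u_F\to u_0$. So for small $\zeta$,
\[u_F\big(\tfrac{x_0+1}{2}\big)>\tfrac12\big(u_F(x_0)+u_F(1)\big).\]
By Lemma \ref{lem:dev}, pooling the types $x_0$ and $1$ is a profitable deviation from full disclosure.

No other profile yields the first best. Under full disclosure $V$ is strictly concave and symmetric, so equal shares are its only maximizer. The integrand in \eqref{eq:logit} is convex in each $X_a$, and strictly so at equal shares. Hence under any other profile, $V(P)$ is below the first best for every $P$. \qed

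\subsection{Proof of Proposition \ref{prop:all}}

\textbf{Characterization.} If $G$ is informative, Lemma \ref{lem:dev} shows that it is a symmetric equilibrium if and only if it solves \eqref{eq:fix}. If $G$ is silence, then $u_G$ is strictly convex near the prior mean $\mu$, because $n\ge3$. For small $\zeta>0$, the distribution $G'$ of $\mu+\zeta(\omega-\mu)$ is a garbling of $F$ with $\int u_G\,dG'>\frac1n$. So silence does not solve \eqref{eq:fix}. It is not an equilibrium either, since some sender has a share of at most $\frac1n$ and gains by offering $G'$.

\medskip\noindent\textbf{Existence.} The garblings of $F$ form a convex set that is compact under weak convergence. The map $(G,G')\mapsto\int u_G\,dG'$ is continuous, and affine in $G'$. So \eqref{eq:fix} has a solution by the Kakutani--Fan--Glicksberg theorem.

\medskip\noindent\textbf{Uniqueness.} Let $G$ and $G'$ both solve \eqref{eq:fix}. Let $A(t)$ and $B(t)$ be the Laplace transforms of $e^{X/k}$ under $G$ and $G'$ respectively. Both fall from $1$ to $0$ on $[0,\infty)$, with strictly negative derivatives. The identity $1/y=\int_0^\infty e^{-ty}dt$ gives
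\[\frac1n\ge\int u_G\,dG'=\int_0^\infty A^{n-1}(-B')\,dt.\]
Reversing the roles and integrating by parts,
\[\frac1n\ge\int_0^\infty B^{n-1}(-A')\,dt=1-(n-1)\int_0^\infty AB^{n-2}(-B')\,dt.\]
Also $\int_0^\infty B^{n-1}(-B')\,dt=\frac1n$. Combining the three relations,
\[\int_0^\infty\Big[A^{n-1}-(n-1)AB^{n-2}+(n-2)B^{n-1}\Big](-B')\,dt\le\frac1n-\frac{n-1}{n}+\frac{n-2}{n}=0.\]
The bracket is the gap at $A$ between the strictly convex function $y^{n-1}$ and its tangent at $B$. It is positive unless $A=B$. So the two transforms coincide, and $G=G'$.

\medskip\noindent\textbf{Low messages.} Let $\hat x=k\log(n-1)$. For $x<\hat x$ we have $e^{x/k}<n-1\le Y_2+\dots+Y_n$, so $u_G$ is strictly convex below $\hat x$. Take any experiment that induces $G$. After a message $X<\hat x$, add a binary signal that is high with probability $\frac12(1+\zeta(\omega-X))$, where $\zeta=\min\{1,\hat x-X\}$. The posterior mean moves to $X\pm\zeta\Var(\omega\mid X)$ with equal probabilities, and stays below $\hat x$. This strictly raises the objective in \eqref{eq:fix}, unless $\Var(\omega\mid X)=0$ almost surely on $\{X<\hat x\}$. \qed

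\subsection{Proof of Proposition \ref{prop:double}}

Choose $q\in(\frac12,1)$ with $2q>\lambda$, and define $k$ by $e^{1/k}=(n-1)q/(1-q)$. Take $n\ge3$ so large that $q(2n-1)/n>\lambda$ and $(1-q)/k\ge1$. With $u_0$ as in the proof of Proposition \ref{prop:sharp},
\[u_0(0)=\tfrac1n,\qquad u_0(1)=q,\qquad u_0'(1)=q(1-q)/k\ge q.\]
Let $g$ be the chord of $u_0$ on $[0,1]$ minus $u_0$. Then $g(0)=g(1)=0$ and $g'(1)\le-\frac1n$. The function $g$ is concave on $[0,\hat x]$ and convex on $[\hat x,1]$, where $\hat x=k\log(n-1)\in(0,1)$. Convexity gives $g>0$ on $[\hat x,1)$. Concavity then gives $g>0$ on $(0,\hat x]$ and $g'(0)>0$.

As $\mu\to0$, $u_F$ and $u_F'$ converge uniformly to $u_0$ and $u_0'$. Since $g>0$ on $(0,1)$ and $g'(0)>0>g'(1)$, the function $u_F$ also lies below its chord for small $\mu$. By Proposition \ref{prop:all}, full disclosure is then the symmetric equilibrium.

With probability $n\mu(1-\mu)^{n-1}$ exactly one sender has type $1$, and he is then selected with probability $q$. So the ratio of the expected selected type to $n^2\mu/(2n-1)$ is at least $q(1-\mu)^{n-1}(2n-1)/n$. This exceeds $\lambda$ for small $\mu$. \qed

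\subsection{Proof of Proposition \ref{prop:belief}}

Set $\nu=0$. Under full disclosure some sender, say sender 1, has a share of at most $\frac1n$. Fix a small $\zeta>0$ that depends only on $n$, and put $\ell=1-\frac1n-\zeta$. Let sender 1 deviate to the experiment with support $\{0,\mu+\ell/(2k)\}$. We show that his share then exceeds $\frac1n$.

\medskip\noindent\textbf{An upper bound for $R$.} Her payoff from any rule is
\[\mu+\sum_i\Big(P_im_{ii}-k\sum_aP_am_{ai}^2\Big),\qquad\text{where }\sum_aP_am_{ai}=0\text{ for each }i.\]
If $P_i\in\{0,1\}$, the $i$th term is at most zero. Otherwise write $m_{ii}=(1-P_i)y_i$. By Jensen's inequality the $i$th term is at most $P_i(1-P_i)(y_i-ky_i^2)$, with equality if $m_{ai}$ is the same for all $a\ne i$. This expression is largest at $y_i=1/(2k)$, but the deviation imposes $m_{11}\le\ell/(2k)$. So her payoff is at most $\mu+U(P)/(4k)$, where
\[U(P)=\sum_iP_i(1-P_i)-\frac{P_1}{1-P_1}\Big(\max\big\{\tfrac1n+\zeta-P_1,\,0\big\}\Big)^2\]
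and the last term is zero at $P_1=1$.

A maximizer of $U$ gives the rivals equal shares. The first sum then equals $\frac{n-1}{n}-\frac{n}{n-1}(P_1-\frac1n)^2$. Comparison with $P_1=\frac1n+\zeta$ shows that every maximizer has $|P_1-\frac1n|\le\zeta$. On $[\frac1n-\zeta,\frac1n]$ the first sum has a nonnegative derivative in $P_1$. Writing $g=\frac1n+\zeta-P_1\in[\zeta,2\zeta]$, the rest of $U$ has derivative
\[\frac{g\,\big(2P_1(1-P_1)-g\big)}{(1-P_1)^2},\]
which is positive there for small $\zeta$. So every maximizer has $\frac1n<P_1\le\frac1n+\zeta$.

\medskip\noindent\textbf{The bound is attained.} Fix a maximizer $P$, noting that $U$ does not depend on $k$. Let $p=\mu/(\mu+\ell/(2k))$ be the probability of sender 1's high message. After his low message, set $\pi_1=0$ and $\pi_a=P_a/(1-P_1)$ for $a\ne1$. After his high message, set
\[\pi_1=\frac{P_1}{p}(1+\psi_1),\qquad\pi_a=P_a\Big(\frac{1-P_1/p}{1-P_1}+\frac{\psi_a}{p}\Big)\quad(a\ne1),\]
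where
\[\psi_a=\sum_{i\ne1}\frac{(\one_{a=i}-P_i)(\omega_i-\mu)}{2k\mu(1-\mu)}.\]
These numbers sum to one, since $\sum_aP_a\psi_a=0$. They are nonnegative for large $k$, since $p\to1$ and $\psi_a\to0$. The rule has shares $P$, and $m_{ai}=(\one_{a=i}-P_i)/(2k)$ for $i\ne1$. It also has $m_{11}=\ell/(2k)$, with $m_{a1}$ the same for all $a\ne1$. So it yields $\mu+U(P)/(4k)$.

Hence the share vector of every best response maximizes $U$ and has $P_1>\frac1n$. The deviation is profitable. \qed

\end{document}
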